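\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Pois}{\operatorname{Poisson}}
\newcommand{\eps}{\varepsilon}

\title[Spherical connectivity of every order]
{Connectivity of every order in spherical random geometric graphs,
uniformly in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Take $n$ independent uniform points on $\mathbb S^{d-1}$, $d\ge3$, and
add the edges between them in order of length. We prove that, for all
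$d$ and all $1\le k\le n-1$, the graph becomes $k$-connected when its
minimum degree reaches $k$, except with probability
$O(1/\min\{\log n,n-k\})$. This extends a theorem of Hu from fixed $k$
to the whole range. We also treat all $k$ simultaneously. With high
probability, edge-connectivity equals minimum degree at every step.
The same holds for vertex-connectivity if and only if $d\to\infty$;
up to edge probability $1/2$, it holds for every $d\ge4$ and fails
for $d=3$. Finally, the Erd\H os--R\'enyi limit law for
$k$-connectivity holds uniformly over $d\ge3$ for $k=o(\log^2n)$,
and this range is best possible.
\end{abstract}
\maketitle

\section{Introduction}

The vertex-connectivity $\kappa$, edge-connectivity $\kappa'$ and
minimum degree $\delta$ of a graph satisfy
$\kappa\le\kappa'\le\delta$. In random graphs these inequalities tend
to be equalities. Erd\H os and R\'enyi~\cite{ER} showed that for fixed
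$k$ the threshold for $k$-connectivity is governed by the vertices of
degree less than $k$. Bollob\'as and Thomason~\cite{BT} proved a
hitting-time theorem with no restriction on $k$: for every function
$1\le k(n)\le n-1$, the random graph process with high probability
becomes $k$-connected at the step when its minimum degree reaches $k$.

In a geometric graph, nearby points have almost the same neighbors, so
it may be cheaper to cut off a cluster than a single vertex.
Penrose~\cite{Pen99} showed that for fixed $k$ this does not happen in
a cube of fixed dimension at least two. Hu~\cite{Hu} recently proved
the hitting-time theorem and the Erd\H os--R\'enyi limit law on
$\mathbb S^{d-1}$, uniformly over all $d\ge3$, again for fixed $k$.
For growing $k$, the results we know compare the two thresholds only to
first order and only in fixed dimension~\cite{Pen03,PY}.

We determine for which $k$ and $d\ge3$ the Bollob\'as--Thomason
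theorem holds on the sphere, and when it holds for all $k$ at once. The
dimension enters the answer through \emph{twins}, that is, adjacent
vertices with the same other neighbors.

\subsection{Model and main results}

Let $X_1,\dots,X_n$ be independent with the uniform distribution $\mu$
on $\mathbb S^{d-1}$, where $d\ge3$. We use geodesic distance, and
$F(a)$ denotes the mass of a ball of radius $a$. The graph
$G_p=G_d(n,p)$ joins $i$ and $i'$ when $F(\dist(X_i,X_{i'}))\le p$.
Thus $p$ is the edge probability, and all the graphs $G_p$ are built on
one sample.

For $1\le k\le n-1$, let
$p_{\delta,k}\le p_{\mathrm e,k}\le p_{\kappa,k}$ be the least values
of $p$ with $\delta(G_p)\ge k$, $\kappa'(G_p)\ge k$ and
$\kappa(G_p)\ge k$. Call the order $k$ \emph{exceptional} if
$p_{\delta,k}\ne p_{\kappa,k}$. The expected number of vertices of
degree less than $k$ is the same as in $G(n,p)$, namely
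\[
 \lambda_k(p)=n\,\Pp\{\Bin(n-1,p)<k\}.
\]
Throughout, $\ell\ge2$ is a fixed integer. The choice $\ell=2$ covers
all dimensions.

\begin{theorem}[Hitting times of every order]\label{thm:hit}
For all $n\ge2$, $d\ge\ell+1$ and $1\le k\le n-1$,
\[
 \Pp\{p_{\delta,k}=p_{\mathrm e,k}=p_{\kappa,k}\}
 \ge1-\frac{C_\ell}{\min\{\log n,\,n-k\}^{\ell-1}}.
\]
\end{theorem}

\begin{theorem}[Connectivity law]\label{thm:law}
Let $\Phi_k$ be either of the events $\{\kappa(G_p)\ge k\}$ and
$\{\kappa'(G_p)\ge k\}$. For all $n\ge2$, $d\ge\ell+1$,
$1\le k\le n-1$ and $0\le p\le1$,
\[
 \bigl|\Pp(\Phi_k)-e^{-\lambda_k(p)}\bigr|
 \le C_\ell\,\frac{k+\log n}{(\log n)^\ell}.
\]
\end{theorem}

For $\ell=2$ and fixed $k$, these two statements give
\cite[Theorems~1.1 and~1.2]{Hu}. The next theorem concerns all orders
at once.

\begin{theorem}[The whole process]\label{thm:process}
There is an absolute constant $C$ such that the following hold.
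\begin{enumerate}
\item[(i)] If $d\ge3$, then with probability at least $1-C/\log n$ we
have $\kappa'(G_p)=\delta(G_p)$ for all $p\in[0,1]$.
\item[(ii)] If $d\ge4$ and $j\ge1$, then with probability at least
$1-C/\min\{\log n,j\}$ we have $\kappa(G_p)=\delta(G_p)$ for all $p$
with $\delta(G_p)\le n-j$. For $d=3$ this holds with the conclusion
$\kappa(G_p)\ge\delta(G_p)-1$.
\item[(iii)] If $k_0/\log n\to\infty$, the probability that some
$k\in[k_0,n-k_0]$ is exceptional tends to zero uniformly over $d\ge3$.
\item[(iv)] For $d=d(n)\ge3$, the probability that
$\kappa(G_p)=\delta(G_p)$ for all $p\in[0,1]$ tends to one if and only
if $d\to\infty$.
\end{enumerate}
\end{theorem}

The restrictions in these theorems are necessary.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $d=\ell+1$ be fixed and let $n$ be large.
\begin{enumerate}
\item[(i)] Each $k\le(\log n)/10$ is exceptional with probability at
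least $c_\ell(\log n)^{1-\ell}$. If $d=3$, the probability that some
$k\le(\log n)/10$ is exceptional is bounded away from zero.
\item[(ii)] For fixed $j\ge3$, the probability that $n-j$ is
exceptional is bounded away from zero.
\item[(iii)] If $k\asymp(\log n)^\ell$ and $\lambda_k(p)=1$, then
$\liminf\Pp(\Phi_k)>e^{-1}$.
\end{enumerate}
\end{theorem}

The orders $n-1$ and $n-2$ are never exceptional. For the others,
Theorems~\ref{thm:hit}, \ref{thm:process}(iv) and~\ref{thm:sharp}(ii),
applied along subsequences, give a complete answer.

\begin{corollary}[The exact range]
Let $d=d(n)\ge3$ and $1\le k=k(n)\le n-3$. Then
$\Pp\{p_{\delta,k}=p_{\kappa,k}\}\to1$ if and only if
$d+(n-k)\to\infty$.
\end{corollary}

\subsection{Related work}

The closest work is~\cite{Hu}. We take several tools from it: the
two-cap estimates, the farthest-point witness for a set of small
diameter, a Cauchy--Schwarz bound for unions of caps, and a
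generating-function identity for the number of low-degree vertices.
Spherical isoperimetry is also used there to merge large components.
We reprove the forms we need. The merging argument of~\cite{Hu} has
error $O(1/\log n)$, while ours needs an error exponentially small in
the mean degree.

For $k=o(n)$ in fixed dimension, Penrose~\cite{Pen03} and Penrose and
Yang~\cite{PY} showed that the ratio of the two hitting radii tends to
one in smooth and polytopal domains. Otsuka~\cite{Ots1,Ots2} studied
limit laws for the maximum degree in fixed dimension. Our
Theorem~\ref{thm:degree} gives the law of the minimum degree, with a
clumping correction in the sense of Aldous~\cite{Ald}, when
$\min\{k,n-k\}$ is at most a power of $\log n$. For the remaining
orders we reduce connectivity to minimum degree, but we do not compute
the law of the latter.

We pass from separating sets to disconnection by thinning the sample.
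This device goes back to Aizenman, Chayes, Chayes, Fr\"ohlich and
Russo~\cite{ACCFR}; see~\cite{BBSW} for a related comparison in
nearest-neighbor graphs. Combining sprinkling with isoperimetry is a
familiar method in percolation, as in~\cite{ABS}, and
Proposition~\ref{prop:poisson} is in the spirit of the finite-cluster
bounds of~\cite{DERST}.

\subsection{Proof strategy and organization}

If $k$ is exceptional, fewer than $k$ vertices separate two nontrivial
components at time $p_{\delta,k}$. Using the cap estimates of
Section~\ref{sec:geometry}, we show in Section~\ref{sec:wide} that one
of these components is very likely to have small diameter. It then
contains a vertex of almost minimal degree with another point very
close to it.

Section~\ref{sec:bulk} rules this out when $\min\{k,n-k\}$ exceeds a
power of $\log n$. A change of measure shows that only $O(\log^2n)$
vertices have almost minimal degree on average, without locating the
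minimum. Section~\ref{sec:extreme} treats the orders near $1$ and near
$n$ together. There a local configuration is nearly independent of the
low-degree vertices elsewhere. Section~\ref{sec:main} proves the main
theorems.

Constants $c,C>0$ may change from line to line and, unless stated
otherwise, depend at most on $\ell$. We identify vertices with their
positions.

\section{Cap geometry at every edge probability}\label{sec:geometry}

Put $m=d-1$, so that $F(a)=a_d\int_0^a\sin^{m-1}t\,dt$ on $[0,\pi]$
with $a_d\asymp\sqrt m$. Write $B(x,a)$ for a closed ball and $U^h$
for the closed $h$-neighborhood of $U$. L\'evy's isoperimetric
inequality~\cite{Ver} states that, for closed $U$,
\begin{equation}\label{eq:levy}
 \mu(U)=F(a)>0\quad\Longrightarrow\quad\mu(U^h)\ge F(a+h).
\end{equation}
Given $0<p<1$, set
\[
 q=1-p,\qquad \bar p=p\wedge q,\qquad \theta=\theta(p)=F^{-1}(p),
 \qquad r=r(p)=\theta\wedge(\pi-\theta).
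\]
The neighbors of $x$ lie in $C_x=B(x,\theta)$. Let $\bar C_x$ be $C_x$
if $p\le1/2$ and its complement otherwise. It is a cap of radius $r$
and mass $\bar p$. Write
\[
 \rho(x,y)=\mu(C_y\setminus C_x),\qquad
 \omega(x,y)=\mu(\bar C_x\cap\bar C_y)=\bar p-\rho(x,y).
\]
We fix $\eps=10^{-4}$.

\begin{lemma}[One and two caps]\label{lem:caps}
Let $\dist(x,y)=ur$.
\begin{enumerate}
\item[(a)] If $u\le1$ and $2\le\ell\le m$, then
$u^m\bar p\le F(ur)\le\min\{u,(2u)^\ell\}\bar p$.
\item[(b)] We have $\rho(x,y)\ge\bar p\min\{u/2,1\}$ and
$\int\omega(x,z)\,\mu(dz)=\bar p^2$.
\item[(c)] For every $\eta>0$ there are $d_\eta$ and $p_\eta>0$ such
that $\omega(x,y)\le\eta\bar p$ whenever $u\ge\eps$, $d\ge d_\eta$ and
$\bar p\le p_\eta$.
\item[(d)] Let $\Sigma$ be the outermost shell of $\bar C_x$ of mass
$v\bar p$. If $v\le c$ and $u\ge Cv$, then
$\mu(\Sigma\setminus\bar C_y)\ge c\mu(\Sigma)$.
\end{enumerate}
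\end{lemma}

Integration by parts and (a) give, for $z>0$ and $\ell\le m$,
\begin{equation}\label{eq:integral}
 \int_0^1e^{-zu}\,dF(ur)\le C\bar p\,z^{-\ell}.
\end{equation}
Part (a) also shows that $r$ at most doubles when $\bar p$ doubles.

\begin{lemma}[Neighborhood growth]\label{lem:growth}
Let $0<p'<p''\le p\le1/32$ and $h=\theta(p'')-\theta(p')$. If $U$ is
closed and $p\le\mu(U)\le15/16$, then
\[
 \mu(U^h\setminus U)\ge c\,(p''-p')\sqrt{\mu(U)/p}.
\]
\end{lemma}

A finite set $Q$ is \emph{spread} if $|Q|\ge2$ and its points are
pairwise at distance at least $\eps r$. Write
$U_Q=\bigcup_{x\in Q}C_x$, and call $\Gamma_Q=U_Q\setminus Q^{\eps r}$
the \emph{collar} of $Q$.

\begin{lemma}[Collars]\label{lem:collar}
Let $Q$ be spread. The constants below do not depend on $d$.
\begin{enumerate}
\item[(a)] Either $\mu(\Gamma_Q)\ge p+\eps\bar p/4$ or
$1-\mu(U_Q)\le q/3$.
\item[(b)] For every $R$ there are $M$ and $p_*>0$ such that
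$\mu(\Gamma_Q)\ge Rp$ if $|Q|=M$ and $p\le p_*$.
\item[(c)] For every $p_*>0$ there is $M$ such that
$1-\mu(U_Q)\le q/3$ if $|Q|=M$ and $p\ge p_*$.
\end{enumerate}
\end{lemma}

The three lemmas are proved in Appendix~\ref{app}.

For a region $R$ determined by boundedly many sample points, let $\#R$
be the number of other sample points in $R$. By Bernstein's inequality,
\begin{equation}\label{eq:conc}
 |\#R-n\mu(R)|\le\sqrt{n\mu(R)}\,\log n+\log^2n
\end{equation}
with probability $1-O(e^{-c\log^2n})$. We call such a probability
\emph{overwhelming}. It survives a union bound over polynomially many
regions.

\section{Exclusion of wide separations}\label{sec:wide}

\subsection{Wide separations and narrow components}

For $s\in\{2,3\}$, let $\mathcal B_{k,s}$ be the event that at time
$p_{\delta,k}$ the deletion of some set of fewer than $k$ vertices
leaves two components with at least $s$ vertices each. Such a deletion
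cannot isolate a vertex, so $\mathcal B_{k,2}$ is the event that $k$
is exceptional.

Fix $p$. A set is \emph{narrow} if its diameter is less than $\eps r$.
A pair $x,y$ is \emph{long} if $\dist(x,y)\ge\eps r$ and
$F(\dist(x,y))\le2p$. A \emph{wide separation} of $G_p$ is a partition
$(S,Z,T)$ of the vertices with no edge between $S$ and $T$, such that
$S$ and $T$ each contain a long pair. Its \emph{order} is $|Z|$.

\begin{lemma}[Dichotomy]\label{lem:dichotomy}
Let $p\le t\le2p$. A connected vertex set of $G_t$ is narrow or
contains a long pair, both terms referring to $p$. Hence, if $G_p$ has
no wide separation of order $|Z|$, all but at most one of the
components of $G_t-Z$ are narrow.
\end{lemma}

\begin{proof}
If the set contains no long pair, all its edges are shorter than
$\eps r$. The ends of any two-edge path are then adjacent, so the set
is a clique and is narrow. For the last claim, take one component as
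$S$ and the union of the others as $T$.
\end{proof}

Let $S$ be a narrow component of $G_t-Z$ with $|S|\ge s$ and $|Z|<k$.
As in~\cite{Hu}, choose $x\in S$ and a point $y\in S$ farthest from
$x$. With caps taken at time $t$, put
\begin{equation}\label{eq:witness}
 B=B(x,\dist(x,y)),\qquad R_t=(C_x\cup C_y)\setminus B.
\end{equation}
Counting points other than $x$ and $y$, we have $\#B\ge s-2$ and
$\#R_t\le|Z|<k$. Also
$\deg x=1+\#R_t+\#B-\#(C_y\setminus C_x)$. Thus, at any time $t$ with
$\#R_t<k\le\deg x$,
\begin{equation}\label{eq:twin}
 \#(C_y\setminus C_x)\le\#B,\qquad \deg x\le k+\#B.
\end{equation}

\subsection{Small edge probabilities}

We first treat separations of order zero in a Poisson sample. We use
two standard facts~\cite{LP}. By the Mecke formula, an expected sum over
$h$-tuples of distinct points of a Poisson process of intensity $N\mu$
is $N^h$ times the expectation with $h$ independent uniform points
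added. Given the component $S$ of an added point, the process outside
$U_S$ is still Poisson.

\begin{proposition}[Wide disconnection]\label{prop:poisson}
There are absolute constants $\gamma,p_0,D_0>0$ such that, if
$p\le p_0$ and $D=Np\ge D_0$, the graph $G_p$ on a Poisson process of
intensity $N\mu$ has a wide separation of order zero with probability
at most $Ne^{-(1+\gamma)D}$.
\end{proposition}

\begin{proof}
Take $M_1$ from Lemma~\ref{lem:collar}(b) with $R=20$, and set
$\gamma=\min\{\eps/16,1/(16M_1)\}$. Next choose a large constant $b$,
then $M_2$ from the same lemma with $R=100b$, then $p_0$ small, and
finally $D_0$ large. We may assume $N\le e^{2D}$.

We raise the edge probability through the values
$t_i=(1-\gamma2^{-i/4})p$, $i\ge0$. Write $U_{S,i}$ for $U_S$ at time
$t_i$. In this proof, narrow sets, spread sets and collars refer to
$t_0$. The components of $G_{t_0}$ are called \emph{blocks}, and a
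block is \emph{large} if it has at least $bD$ vertices. Each of the
next five properties fails with probability at most
$ND^{O(1)}e^{-(1+2\gamma)D}$.

\begin{enumerate}
\item \emph{Every pair $x,y$ with $\dist(x,y)\ge\eps r(t_0)$ and
$F(\dist(x,y))\le2p$ meets a large block.}

Suppose that $x,y$ does not. Start with $Q=\{x,y\}$ and repeatedly add
a sample point of $\Gamma_Q$, until there is none or $|Q|=M_2$. The
set $Q$ is spread and is connected in $G_{2p}$. Counting spanning
trees, the expected number of connected sets of at most $M_2$ points
is $ND^{O(1)}$. Since $\mu(U_Q)\le M_2p_0$ is small,
Lemma~\ref{lem:collar}(a) gives
$\mu(\Gamma_Q)\ge(1+\eps/4)t_0\ge(1+2\gamma)p$. So a given collar is
empty with probability at most $e^{-(1+2\gamma)D}$. If $|Q|=M_2$, the
collar has mass at least $50bp$. Its sample points belong to the blocks
of $x$ and $y$, so there are fewer than $2bD$ of them. This has
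probability at most $e^{-10D}$.

\item \emph{At most $e^{3\gamma D}$ vertices lie in narrow blocks.}

Such a vertex $x$ is isolated, or has a neighbor $y$ within
$\eps r(t_0)$ for which the region $R_{t_0}$ of \eqref{eq:witness} is
empty. This region has mass at least $t_0$ by
Lemma~\ref{lem:caps}(a),(b). The expected number of these vertices is
thus at most $N(1+D)e^{-(1-\gamma)D}$. Apply Markov's inequality.

\item \emph{All degrees in $G_p$ are at most $20D$, and
$\mu(U_{S,0})\ge|S|/(42N)$ for every vertex set $S$.}

A Poisson sum of terms in $[0,1]$ with mean at most $D$ exceeds $20D$
with probability at most $e^{(e-1)D-20D}$. This applies to $\deg x$
and, by Lemma~\ref{lem:caps}(b), to $\sum_{y\ne x}\omega(x,y)/t_0$ at
time $t_0$. When both bounds hold for all $x$, Cauchy--Schwarz for
$\sum_{x\in S}\mathbf 1_{C_x}$ gives
\[
 \mu(U_{S,0})\ge\frac{(|S|t_0)^2}{\sum_{x,y\in S}\omega(x,y)}
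 \ge\frac{|S|t_0}{21D}\ge\frac{|S|}{42N}.
\]

\item \emph{The sample size lies in $(N/2,2N)$. For $i\le4D$, every
component $S$ of $G_{t_i}$ with at most half of the points has
$\mu(U_{S,i})\le15/16$, and its layer
$\Sigma=U_{S,i+1}\setminus U_{S,i}$ contains at least $N\mu(\Sigma)/2$
points if $N\mu(\Sigma)\ge80D$.}

Condition on $S$. If $\mu(U_{S,i})>15/16$, then fewer than $N/4$ points
lie outside $S$, except with probability $e^{-cN}\le e^{-10D}$. The
claims about the layer and the sample size are Chernoff bounds.

\item \emph{For $i\le4D$, no component $S$ of $G_{t_i}$ with at most
$s_0=\lfloor e^{16\gamma D}\rfloor$ vertices has $G_p$-neighbors in
$M_1$ different narrow blocks outside $S$.}

Otherwise take $x\in S$ and one neighbor from each of these blocks,
forming $Q=\{y_1,\dots,y_{M_1}\}$. Then $Q$ is spread and $\Gamma_Q$
contains no sample point. For given $Q$ this has probability at most
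$e^{-10D}$. Moreover, $S$ avoids $U_{Q,0}$. So the tuple is
\emph{admissible} in the following sense: after the points other than
$x$ in $U_{Q,0}$ are deleted, the $G_{t_i}$-component $S$ of $x$ has at
most $s_0$ vertices and comes within $\theta(p)$ of every $y_h$.
Admissibility is independent of the process in $\Gamma_Q$.

We claim that, for a fixed configuration and fixed $x$, the admissible
tuples have $\mu^{M_1}$-measure at most $M_1!\,((s_0+1)p)^{M_1}$. For
$J\subsetneq\{1,\dots,M_1\}$, delete only the points in the caps of the
$y_h$ with $h\in J$. Let $S_J$ consist of the first $s_0+1$ vertices of
a breadth-first search from $x$, or of all its vertices if there are
fewer. For an admissible tuple, some $y_h$ with $h\notin J$ lies within
$\theta(p)$ of $S_J$. Indeed, otherwise $S_J$ survives the remaining
deletions and $S_J\subseteq S$. Then $|S_J|\le s_0$, so the search was
exhaustive and $S_J=S$, which contradicts admissibility. Hence the
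$y_h$ can be ordered so that each lies in a set of mass at most
$(s_0+1)p$ determined by its predecessors. This proves the claim.

By the Mecke formula, Fubini's theorem and $16\gamma M_1\le1$, the
failure probability for one $i$ is at most
$NM_1!\,((s_0+1)D)^{M_1}e^{-10D}\le Ne^{-8D}$.
\end{enumerate}

Assume (1)--(5). By (1) and Lemma~\ref{lem:dichotomy}, a block that is
not large is narrow. It is then a clique, of size at most $21D$ by (3).
Call a component of $G_{t_i}$ \emph{active} if it contains a large
block. Let $i\le4D$, and let $S$ be active with at most half of the
points and $|S|\ge2^ibD$. We have
$t_{i+1}-t_i\ge c\gamma2^{-i/4}p$. By (3), (4) and
Lemma~\ref{lem:growth}, for large $b$ the layer of $S$ contains at least
\[
 c\gamma D\,2^{-i/4}(|S|/D)^{1/2}\ge c\gamma D\,(|S|/D)^{1/4}
\]
points. These cannot all lie in narrow blocks. If $|S|\le s_0$, they
would meet at least $c\gamma b^{1/4}/21\ge M_1$ such blocks, contrary
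to (5). If $|S|>s_0$, there would be more than $e^{3\gamma D}$ of them,
contrary to (2). So $S$ has merged with another active component by
time $t_{i+1}$.

By induction, every active component of $G_{t_i}$ with at most half of
the points has at least $2^ibD$ vertices. For $i=\lfloor4D\rfloor$ this
exceeds $2N$. Thus all large blocks lie in one component of $G_p$. By
(1), that component meets every pair that is long for $p$, so there is
no wide separation of order zero.
\end{proof}

\begin{corollary}[Thinning]\label{cor:thin}
Let $p\le p_0$, $0<\alpha<1$ and $\alpha np\ge D_0$. The probability
that $G_d(n,p)$ has a wide separation of order less than $k$ is at most
\[
 C\alpha^{-4}(1-\alpha)^{-k}\,n\,e^{-(1+\gamma)\alpha np}.
\]
\end{corollary}

\begin{proof}
Keep each point independently with probability $\alpha$. Given such a
separation, with probability at least $\alpha^4(1-\alpha)^{k-1}$ we
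keep a long pair on each side and no point of $Z$. The subsample then
has a wide separation of order zero. For every $h\le n$,
\[
 \frac{\Pp\{\Bin(n,\alpha)=h\}}{\Pp\{\Pois(\alpha n)=h\}}
 =\frac{\Pp\{\Pois((1-\alpha)n)=n-h\}}{\Pp\{\Pois(n)=n\}}
 \le\frac{C}{\sqrt{1-\alpha}}.
\]
Now apply Proposition~\ref{prop:poisson} with $N=\alpha n$.
\end{proof}

\subsection{Larger edge probabilities}

\begin{lemma}[A region containing both sides]\label{lem:container}
There is an absolute constant $M$ with the following property. If
$p\ge p_0$ and $(S,Z,T)$ is a wide separation, there are nonempty
$Q\subseteq S$ and $Q'\subseteq T$, each of size at most $M$, such that
one of the regions $\Gamma_Q^c$, $\Gamma_{Q'}^c$,
$U_Q^c\cup U_{Q'}^c$ contains $S\cup T$ and has mass at most
$q-\eps\bar p/4$.
\end{lemma}

\begin{proof}
Take $M$ from Lemma~\ref{lem:collar}(c). Choose spread sets
$Q\subseteq S$ and $Q'\subseteq T$, each either of size $M$ or smaller
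and maximal. The third region always contains $S\cup T$, and it is
small enough if $U_Q^c$ and $U_{Q'}^c$ both have mass at most $q/3$.
Suppose instead that $\mu(U_Q^c)>q/3$. Then $|Q|<M$, so
$S\subseteq Q^{\eps r}$, and $\Gamma_Q$ avoids $S\cup T$.
Lemma~\ref{lem:collar}(a) gives the mass bound.
\end{proof}

\section{Intermediate orders}\label{sec:bulk}

Put $\bar k=k\wedge(n-k)$ and $A=2\ell+22$.

\begin{proposition}\label{prop:bulk}
Uniformly over $d\ge3$, the probability that some $k$ with
$\bar k\ge(\log n)^A$ is exceptional is $O((\log n)^{-\ell})$.
\end{proposition}

We first count the vertices of almost minimal degree.

\begin{lemma}[Almost minimal degrees]\label{lem:nearmin}
If $D=n\bar p\ge(\log n)^{20}$, the expected number of vertices of
degree at most $\delta(G_p)+cD^{1/4}/\log n$ is at most $C\log^2n$.
\end{lemma}

\begin{proof}
Color the first $\lceil n/2\rceil$ labels red and the other $n_b$
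labels blue. Let $\Sigma$ be the outermost shell of $\bar C_{X_1}$ of
mass $D^{-1/2}\bar p$. With $C$ from Lemma~\ref{lem:caps}(d), put
\[
 a=CD^{-1/2}r,\qquad \eta=\frac{D^{-1/4}}{\log n},\qquad
 h=\eta n\mu(\Sigma)=\frac{D^{1/4}}{\log n}.
\]
Let $\mathcal M$ be the event that $X_1$ is within distance $a$ of
every red vertex whose degree is least among the red vertices. Since
$nF(a)=O(1)$, \eqref{eq:conc} shows that with overwhelming probability
only $O(\log^2n)$ red vertices have this property. By symmetry,
$\Pp(\mathcal M)\le C(\log^2n)/n$.

Condition on the red points and perturb the blue points independently.
If $p\le1/2$, a blue point in $\Sigma$ is replaced with probability
$\eta$ by a uniform point of the sphere. If $p>1/2$, each blue point is
replaced with probability $\eta\mu(\Sigma)$ by a uniform point of
$\Sigma$. In both cases the degree of a red vertex $y$ changes in
expectation by
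\[
 -\eta n_b\bigl(\mu(\Sigma\cap\bar C_y)-\mu(\Sigma)\bar p\bigr).
\]
By Bernstein's inequality, with overwhelming probability all these
changes are within $O(\sqrt h\log n+\log^2n)=o(h)$ of their means.
Lemma~\ref{lem:caps}(d) then shows that $\deg y-\deg X_1$ increases by
at least $2ch$ for every red $y$ outside $B(X_1,a)$. So if
$\deg X_1\le\delta+ch$ before the perturbation, then $\mathcal M$ holds
after it.

A perturbed blue point has density
$1\mp\eta(\mathbf 1_\Sigma-\mu(\Sigma))$. The density of the perturbed
sample relative to the original one is thus at most
$\exp(\eta|V-n_b\mu(\Sigma)|)$, where $V$ counts the blue points in
$\Sigma$. In the perturbed sample,
$|V-n_b\mu(\Sigma)|\le CD^{1/4}\log n$ with overwhelming probability,
and then the density is bounded. Hence
$\Pp\{\deg X_1\le\delta+ch\}\le C\,\Pp(\mathcal M)+O(n^{-2})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bulk}]
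Every region below is determined by boundedly many sample points and
by parameters from a fixed set of polynomial size. Here we use that
$p_{\delta,k}=F(\dist(X_i,X_{i'}))$ for some $i,i'$. We may therefore
assume \eqref{eq:conc} for all of them.

Consider $p'\in n^{-1}\mathbb Z$ with
$n\bar p'\ge\frac12(\log n)^A$. With overwhelming probability, no such
$G_{p'}$ has a wide separation of order less than $np'+cn\bar p'$. For
$p'\ge p_0$ this follows from Lemma~\ref{lem:container} and
\eqref{eq:conc}. For $p'<p_0$, use Corollary~\ref{cor:thin} with order
$\lceil(1+\gamma/2)np'\rceil$ and a small constant $\alpha$.

Suppose that $k$ is exceptional and $\bar k\ge(\log n)^A$. Put
$p=p_{\delta,k}$. Concentration of the degrees gives
$k=np+o(n\bar p)$ and $n\bar p\sim\bar k$.
Lemma~\ref{lem:dichotomy}, applied from $p'=\lfloor np\rfloor/n$, gives
a pair $x,y$ satisfying \eqref{eq:twin} with $\dist(x,y)=ur$ and
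$u\le2\eps$. Lemma~\ref{lem:caps} gives $\mu(B)\le16\eps\rho(x,y)$. So
\eqref{eq:twin} and \eqref{eq:conc} force $n\rho(x,y)\le C\log^2n$. Let
$D$ be the power of two with $D\le n\bar p<2D$. Then
$u\le C(\log^2n)/D$, and
\begin{equation}\label{eq:close}
 F(\dist(x,y))\le\frac{C\log^4n}{nD},\qquad
 \deg x\le\delta(G_p)+C\log^2n.
\end{equation}

Cover $\{p:D\le n\bar p\le2D\}$ by a grid of mesh
$\sqrt D/(n\log^5n)$, with $O(\sqrt D\log^5n)$ points. When $p$ moves
to the nearest grid point, \eqref{eq:conc} shows that all degrees
change by the same amount up to $o(D^{1/4}/\log n)$. At that grid
point, $x$ is therefore counted by Lemma~\ref{lem:nearmin} for the
sample without $y$. For fixed labels, this event is independent of the
first condition in \eqref{eq:close}. A union bound over labels and grid
points gives probability at most
\[
 C\sqrt D\log^5n\cdot n^2\cdot\frac{\log^2n}{n}\cdot
 \frac{\log^4n}{nD}=\frac{C\log^{11}n}{\sqrt D}.
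\]
Sum over the powers of two $D\ge\frac14(\log n)^A$.
\end{proof}

\section{Orders near the two ends}\label{sec:extreme}

In this section $d\ge\ell+1$ and $\bar k\le(\log n)^A$. Put
\[
 j=n-k,\qquad L=(\log n)\wedge j,\qquad K=(k+\log n)\wedge j,
 \qquad \chi=1+C_1K/L^\ell,
\]
where $C_1$ is a large constant. Then $L\le K\le2L^A$.

\begin{proposition}\label{prop:extreme}
For $s\in\{2,3\}$, we have
$\Pp(\mathcal B_{k,s})\le C\chi K^{-(s-1)(\ell-1)}$.
\end{proposition}

This is trivial for bounded $L$, so we assume that $L$ is large, and
$o(1)$ refers to $L\to\infty$. The case $k<n/2$ is called
\emph{sparse} and the other \emph{dense}. A vertex is \emph{low} if its
degree is less than $k$.

\subsection{The critical window}

Write $\lambda=\lambda_k(p)$, a decreasing function of $p$. Define
$I=[p_-,p_+]$ by $\lambda_k(p_\pm)=L^{\mp2\ell A}$, and put
\[
 D=n\bar p,\qquad H=D-\bar k+\bar k\log(\bar k/D),\qquad
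 \nu=\frac{j-1}{q},\qquad \beta=\frac{k}{\nu p}.
\]

\begin{lemma}[Scales in the window]\label{lem:window}
On $I$, each of $p$ and $q$ varies by a factor $1+o(1)$. For $p\in I$
we have $D>k$ in the sparse case and $D<j$ in the dense case, and
\[
 H=\log n+O(\log L),\quad |D-\bar k|\ge cL,\quad D\le CK,\quad
 \nu\bar p\asymp K,\quad 1-\beta\ge c\sqrt{L/K}.
\]
\end{lemma}

\begin{proof}
If $np\le k$, Poisson approximation gives $\lambda\ge cn$, so
$p\notin I$. In the sparse case, Chernoff's bound also gives
$np\le C(\log n)^A$ on $I$. Chernoff's bound for the binomial tail, and
Stirling's formula for its largest term, now give
$\log(\lambda/n)=-H+O(\log L)$. This is the estimate for $H$. We have
\begin{equation}\label{eq:H}
 \frac{(D-\bar k)^2}{2(D\vee\bar k)}\le H\le\frac{(D-\bar k)^2}{D}.
\end{equation}
It follows that $D\vee\bar k\asymp K$ and
$|D-\bar k|\ge c\sqrt{KL}$; in the dense case with $D\le j/2$ the last
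bound is immediate. The definitions give
$\nu\bar p=(1+O(1/K))(D\vee\bar k)$ and
$\beta=(1+O(1/K))(D\wedge\bar k)/(D\vee\bar k)$. Finally,
$|\partial H/\partial\log D|=|D-\bar k|\ge cL$, so $\log D$ varies by
$O((\log L)/L)$ on $I$.
\end{proof}

We record some binomial estimates for $p\in I$. Let $V$ be
$\Bin(n-1,p)$ or $\Bin(n-2,p)$, and let $0\le k'<k$. For $i\le k'$ we
have $\Pp\{V=i-1\}\le\beta\,\Pp\{V=i\}$. Given $V\le k'$, the deficit
$\Delta=k'-V$ therefore satisfies
\begin{equation}\label{eq:deficit}
 \Pp\{\Delta\ge i\}\le\beta^i,\qquad
 \E\Delta\le\frac1{1-\beta}\le j,\qquad \E\beta^{-\Delta/2}\le2.
\end{equation}
Since
$(n-1)q\,\Pp\{\Bin(n-2,p)=i\}=(n-1-i)\Pp\{\Bin(n-1,p)=i\}$, it follows
that
\begin{equation}\label{eq:n-2}
 \Pp\{\Bin(n-2,p)<k\}\le C\nu\lambda/n^2.
\end{equation}
Now let $V$ count how many of $n-2$ independent points fall in a set of
mass $p$. Let $V_+$ count those in a disjoint set of mass $\rho$, and
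$V_-$ those in a subset of mass $\rho$. Given a value $V<k$, these are
independent binomial variables with $\E V_+\ge\nu\rho$ and
$\E V_-\le\beta\nu\rho$. Markov's inequality for
$\beta^{(V_+-\Delta)/2}$ and for $\beta^{(V_+-V_--\Delta)/2}$ gives
\begin{align}
 \Pp\{\Bin(n-2,p+\rho)<k\}
 &\le C\nu\lambda n^{-2}e^{-\nu\rho(1-\beta)/2},\label{eq:gain}\\
 \Pp\{V+V_+-V_-\le k'\mid V\le k'\}
 &\le2e^{-\nu\rho(1-\sqrt\beta)^2}\le2e^{-cL\rho/\bar p}.
 \label{eq:pair}
\end{align}

\begin{lemma}[Local conditioning]\label{lem:decouple}
Let $p\in I$. Condition on the positions of a set $J$ of at most
$n^{1/10}$ labels, and on all other points avoiding a region $\Omega$
of mass at most $n^{-4/5}$. The conditioned sample can be coupled with
an unconditioned sample $X'$ so that, apart from an expected number
$O(n^{-1/2})$, the low vertices of $X'$ have labels outside $J$ and are
also low in the conditioned sample.
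\end{lemma}

\begin{proof}
Start from $X'$. Move the labels in $J$ to their prescribed positions,
and resample every other point of $\Omega$ uniformly outside $\Omega$.
Condition on a given vertex $z$ being low in $X'$. By
\eqref{eq:deficit}, $\bar C_z$ contains $O(K)$ points on average. The
other labels are exchangeable, and given the graph each point is
uniform, by rotational invariance. So if $z\notin J$, the probability
that $z$ or a point of $\bar C_z$ is moved is
$O(K(|J|/n+\mu(\Omega)))$. The probability that some point is moved into
$\bar C_z$ is $O((|J|+n\mu(\Omega))\bar p)$. If neither happens, the
degree of $z$ is unchanged. The expected number of exceptions is
therefore $O(\lambda Kn^{-4/5})$.
\end{proof}

\subsection{The minimum-degree law}

Write $\Pp_1$ and $\E_1$ for conditioning on vertex $1$ being low. Let
$Y$ count the other low vertices in $B(X_1,\eps r)$, and let $W_1$
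count the low vertices outside this ball.

\begin{theorem}[Minimum-degree law]\label{thm:degree}
For $p\in I$, we have $\E_1Y\le\chi-1$,
$\E_1W_1\le\lambda+Ce^{-cL}$, and
\[
 \Pp\{\delta(G_p)\ge k\}=e^{-\vartheta\lambda}+O(e^{-cL}),
 \qquad\text{where }\ \vartheta=\E_1\frac1{1+Y}\in[1/\chi,1].
\]
\end{theorem}

\begin{proof}
A vertex at distance $ur\le\eps r$ from $X_1$ is adjacent to it, and
given this edge, vertex $1$ is low with probability at most
$\lambda/n$. By \eqref{eq:pair}, Lemma~\ref{lem:caps}(b) and
\eqref{eq:integral},
\[
 \E_1Y\le2n\int_0^\eps e^{-cLu}\,dF(ur)\le CK/L^\ell\le\chi-1.
\]
Jensen's inequality gives $\vartheta\ge1/\chi$.

Next fix two vertices at positions $x,y$ with $\dist(x,y)>\eps r$. For
each other point, the indicators of adjacency to $x$ and to $y$ have
correlation
\[
 \varrho=1-\frac{\rho(x,y)}{pq}=\frac{\omega(x,y)-\bar p^2}{pq}.
\]
Lemma~\ref{lem:caps}(b) gives $|\varrho|\le\varrho_0:=1-\eps/2$ and
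$\int|\varrho|\,\mu(dy)\le4\bar p$. Let $\pi$ be the conditional
probability that $x$ is low. Expand the indicator of this event in the
orthonormal product basis for $n-2$ Bernoulli$(p)$ variables. The
probability that both vertices are low is then
$\sum_{i\ge0}w_i\varrho^i$, where $w_i\ge0$ and $w_0=\pi^2$. By
\eqref{eq:pair}, applied with $\rho=\eps pq/2$, this polynomial is at
most $2\pi e^{-cL}$ at $\varrho_0$. Hence both are low with probability
at most
\[
 \min\{2\pi e^{-cL},\ \pi^2+C|\varrho|\pi e^{-cL}\}.
\]
For $y\in\bar C_x$ use the first bound and \eqref{eq:n-2}. For
$y\notin\bar C_x$ use the second, with
$\pi\le\lambda/(n(1-\bar p))$. This gives
\[
 \E_1W_1\le\lambda(1-\bar p)^{-2}+C(\nu+n)\bar p\,e^{-cL}
 \le\lambda+Ce^{-c'L}.
\]

Under $\Pp_1$, reveal the points in $B(X_1,\eps r)$, and then the
points in $\bar C_z$ for each of these points $z$. This determines $Y$
and the degree of vertex $1$. With overwhelming probability the size
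conditions of Lemma~\ref{lem:decouple} hold. We obtain a variable $W$,
independent of $Y$ and distributed as the unconditioned number of low
vertices, with $\E_1(W-W_1)_+=O(n^{-1/2})$. As $\E W=\lambda$, the
bound on $\E_1W_1$ gives $\E_1|W_1-W|=O(e^{-cL})$. The generating
function $f(z)=\E z^W$ therefore satisfies
\[
 f'(z)=\lambda\,\E_1z^{Y+W_1}
 =\lambda(\E_1z^Y)f(z)+O(e^{-cL}),\qquad 0<z<1.
\]
Multiply by $\exp(-\lambda\int_0^z\E_1t^Y\,dt)\le1$ and integrate over
$[0,1]$. Since $f(1)=1$, we get
$f(0)=e^{-\vartheta\lambda}+O(e^{-cL})$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:extreme}}

By Theorem~\ref{thm:degree} at $p_-$ and Markov's inequality at $p_+$,
we have $p_{\delta,k}\in I$ except with probability $O(L^{-2\ell A})$.

\begin{enumerate}
\item \emph{Wide separations at $p_-$.}

In the sparse case, apply Corollary~\ref{cor:thin} with
$1-\alpha=k/D$. By Lemma~\ref{lem:window}, a wide separation of order
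less than $k$ has probability at most
$CK^4ne^{-H}e^{-\gamma(D-k)}\le Ce^{-cL}$.

In the dense case, such a separation has $|S\cup T|\ge j+1$. The set
$Q\cup Q'$ of Lemma~\ref{lem:container} is connected in the complement
graph. The expected number of such sets of size $i+1\le2M$ is
$O(nD^i)$. The associated region has mass at most $(1-\eps/4)q$ and
contains at least $j-i$ further points. Markov's inequality for $j/D$
raised to the number of these points bounds the probability by
\[
 C\sum_{i<2M}nD^i(D/j)^{j-i}e^{(1-\eps/4)(j-D)}
 \le Cj^{2M}ne^{-H}e^{-\eps(j-D)/4}\le Ce^{-cL}.
\]

\item \emph{A witness pair.}

Outside these events, $\mathcal B_{k,s}$ and
Lemma~\ref{lem:dichotomy} give a pair $x,y$ as in \eqref{eq:witness},
with $\dist(x,y)=u\,r(p_-)$ and $u\le\eps$. The region $R_t$ increases
with $t$. Let $\sigma$ be the first time with $\#R_\sigma\ge k$, or
$\infty$ if there is none. Then $\sigma>p_{\delta,k}$. Let
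$V_2=\#B$, and let $V_1$ be the value of $\#(C_y\setminus C_x)$ just
before $\sigma$. If $\sigma<\infty$, then by \eqref{eq:twin} the event
\[
 \mathcal W=\{V_1\le V_2,\ V_2\ge s-2\}
\]
occurs. We now fix two labels and their positions $x,y$. For $t\in I$,
write $\rho_t$ for $\rho(x,y)$ at time $t$. Lemmas~\ref{lem:caps}
and~\ref{lem:window} give
\[
 \mu(R_t)=t+\rho_t-\mu(B),\qquad \nu\rho_t\ge cuK,\qquad
 \mu(B)\le\rho_t/300,\qquad \nu\mu(B)\le CKu^\ell.
\]
Hence \eqref{eq:gain} yields
\begin{equation}\label{eq:sigma}
 \Pp\{\sigma>t\}\le C\nu\lambda_k(t)\,n^{-2}e^{-\nu\rho_t(1-\beta)/4}.
\end{equation}
Let $t^*$ be the first $t\in I$ with $\rho_t\ge(t\wedge(1-t))/2$, or
$p_+$ if there is none. In the first case the exponent in
\eqref{eq:sigma} at $t^*$ is at most $-cL$. In both cases, summing over
pairs shows that those with $\sigma>t^*$ contribute
$O(KL^{-2\ell A})$.

\item \emph{The probability of $\mathcal W$.}

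Condition on $\sigma=t\in(p_-,t^*]$. Apart from the point that enters
at time $t$, there are $k-1$ independent uniform points in $R_t$ and
$j-2$ outside it. Here $\mu(R_t)\le3t/2$ and
$1-\mu(R_t)\ge(1-t)/2$. So $V_1$ and $V_2$ are independent binomial
variables with $\E V_2\le2\nu\mu(B)\le\nu\rho_t/150$. If
$\beta\ge1/4$, then $k=\beta\nu t$ is large and
$\E V_1\ge\nu\rho_t/8$. In that case
\[
 \Pp(\mathcal W\mid\sigma=t)\le\E[V_2^{s-2}2^{V_2}]\,\E2^{-V_1}
 \le C(Ku^\ell)^{s-2}e^{-cuK}.
\]
If $\beta<1/4$ somewhere on $I$, then $\beta\le1/2$ on all of $I$. We
then use $\Pp(\mathcal W\mid\sigma=t)\le(\E V_2)^{s-2}$ and take the
factor $e^{-cuK}$ from \eqref{eq:sigma}. In either case, for $t\in I$,
\begin{equation}\label{eq:local}
 \Pp(\mathcal W,\ t<\sigma\le t^*)
 \le C\nu\lambda_k(t)\,n^{-2}(Ku^\ell)^{s-2}e^{-cuK}.
\end{equation}

\item \emph{Summation over the window.}

Divide $I$ into intervals $(t,t']$ on which $\lambda_k$ halves, the last
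one possibly shorter. A witness with $\sigma\in(t,t']$ requires
$\delta(G_{t'})\ge k$. The event
$\mathcal W\cap\{t<\sigma\le t'\wedge t^*\}$ is determined by the
points in $B$ and in the largest caps $\bar C_x,\bar C_y$ that occur on
$I$. Reveal these points and apply Lemma~\ref{lem:decouple} and
Theorem~\ref{thm:degree} at $t'$. With \eqref{eq:local}, the
probability that this event occurs and $\delta(G_{t'})\ge k$ is at most
\begin{equation}\label{eq:slice}
 \frac{C\nu}{n^2}(Ku^\ell)^{s-2}e^{-cuK}\,
 \lambda_k(t)\bigl(e^{-\lambda_k(t)/(2\chi)}+e^{-cL}\bigr)+O(n^{-10}).
\end{equation}
The factors involving $\lambda_k(t)$ sum over the intervals to
$O(\chi)$. Summing over labels and integrating in $u$ by
\eqref{eq:integral} gives $C\chi K^{-(s-1)(\ell-1)}$. All other errors
total $O(KL^{-2\ell A})=O(K^{1-2\ell})$, which is smaller. \qed
\end{enumerate}

\section{Hitting times, the whole process, and sharpness}\label{sec:main}

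\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
Use Proposition~\ref{prop:bulk} if $\bar k\ge(\log n)^A$. Otherwise,
Proposition~\ref{prop:extreme} and $K\ge L$ give
$\Pp(\mathcal B_{k,2})\le C(K^{1-\ell}+K^{2-\ell}L^{-\ell})
\le CL^{1-\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
We may assume that $k\le(\log n)^\ell$ and that $n$ is large. By
Theorem~\ref{thm:hit}, we may replace $\Phi_k$ by
$\{\delta(G_p)\ge k\}$. For $p\in I$, use Theorem~\ref{thm:degree} and
\[
 0\le e^{-\vartheta\lambda}-e^{-\lambda}
 \le(1-\vartheta)\lambda e^{-\vartheta\lambda}
 \le\frac{1-\vartheta}{\vartheta}\le\chi-1.
\]
For $p\notin I$, monotonicity shows that the probability and
$e^{-\lambda}$ are both within $O(L^{-2\ell A})$ of $0$, or both within
that distance of $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:process}]
For $(\ell,s)=(3,2)$ and for $(\ell,s)=(2,3)$,
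Proposition~\ref{prop:extreme} gives
$\Pp(\mathcal B_{k,s})\le C(K^{-2}+K^{-1}L^{-2})$. Hence
\begin{equation}\label{eq:sum}
 \sum_{k\le n-j,\ \bar k\le(\log n)^A}\Pp(\mathcal B_{k,s})
 \le\frac{C}{\log n}+\frac Cj
\end{equation}
for $s=2$ if $d\ge4$, and for $s=3$ if $d\ge3$.

(i) Suppose that at time $p_{\delta,k}$ there is an edge cut with
fewer than $k$ edges. A side with $a\le k$ vertices would send out at
least $a(k+1-a)\ge k$ edges. So both sides have more than $k$ vertices.
In particular $k<n/2$, and each side has a vertex that meets no cut
edge. Delete one end of each cut edge, using each side for at most
$\lfloor k/2\rfloor$ of the edges. The two chosen vertices then lie in
different components, and each keeps at least $\lceil k/2\rceil$
neighbors. For $k\ge3$ this implies $\mathcal B_{k,3}$. Now use
Theorem~\ref{thm:hit} for $k\le2$, \eqref{eq:sum} for
$3\le k\le(\log n)^A$, and Proposition~\ref{prop:bulk} for the rest.

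(ii) If $\kappa(G_p)<\delta(G_p)=k$, then $k$ is exceptional. If
$\kappa(G_p)\le k-2$, then at most $k-2$ vertices disconnect the graph
at time $p_{\delta,k}\le p$, and $\mathcal B_{k,3}$ occurs. Both claims
follow from \eqref{eq:sum} and Proposition~\ref{prop:bulk}.

(iii) Take $\ell=2$. By Proposition~\ref{prop:bulk} we may assume
$\bar k\le(\log n)^A$. Consider a dyadic range
$w\log n\le\bar k<2w\log n$, where $w\ge k_0/\log n$. Divide it into
$O(\log n)$ runs of at most $w$ consecutive orders. Put
$g=C_2\log w$, with $C_2$ large, and define $z_k$ by
$\lambda_k(z_k)=g\chi$.

The errors $O(KL^{-2\ell A})$ in the proof of
Proposition~\ref{prop:extreme} sum over all $k$ to $o(1)$. The terms of
\eqref{eq:slice} with $uK\ge g$ or $\lambda_k(t)\ge g\chi$ contribute
$O(\chi/(Kw))$ for each $k$. Every remaining witness has
$F(\dist(x,y))\le Cg^2/(nK)$ and $\#R_{z_k}<k$. Let $\xi_k$ be the
$k$th smallest of $n-2$ independent uniform variables on $[0,1]$. The
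regions $R_t$ are nested and $\mu(R_{z_k})\ge z_k$. So, given $x,y$,
the probability that $\#R_{z_k}<k$ for some $k$ in a run is at most
\begin{equation}\label{eq:maximal}
 \Pp\{\xi_k>z_k\text{ for some $k$ in the run}\}\le Cg\chi/n.
\end{equation}

To prove \eqref{eq:maximal}, note that here $1-\beta\asymp w^{-1/2}$
by \eqref{eq:H}. Stirling's formula, summed over the terms of the tail,
gives $\Pp\{\xi_k>p\}\asymp\lambda/n\asymp e^{-H}/\sqrt{\log n}$ when
$np>k$ and $H\asymp\log n$. Replacing $(k,p)$ by $(k+i,p+i/n)$ with
$0\le i\le w$ changes $H$ by $O(i(1-\beta)^2)=O(1)$. Thus
$\Pp\{\xi_{k+i}>z_k+i/n\}\le Cg\chi/n$. Now condition on the first $k$
in the run with $\xi_k>z_k$, and on $\xi_k$. Let $k+i$ be the last
order of the run. The number of variables in $(\xi_k,z_k+i/n]$ is
binomial with mean at most $i(1+O(w^{-1/2}))=i+O(\sqrt i)$. Hence
$\xi_{k+i}>z_k+i/n$ with conditional probability at least $c$. As
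$k+i$ is fixed, the last events are nested as $k$ varies, and
\eqref{eq:maximal} follows.

Summing over pairs, a run contributes $O(g^3\chi/K)$. The dyadic range
thus contributes $O((\log w)^3(1/w+1/\log n))$, and the sum over the
dyadic ranges tends to zero.

(iv) Necessity follows from Theorem~\ref{thm:sharp}(ii), proved below.
Let $d\to\infty$. By (ii), it suffices to treat $k=n-j$ for each fixed
$j$. At time $p_{\delta,k}$ the complement graph has maximum degree
less than $j$. If $k$ is exceptional, it also contains a complete
bipartite graph $K_{a,a'}$ with $a,a'\ge2$ and $a+a'\ge j+1$. This
forces $j\ge3$, and we may take $a+a'=j+1$.

Choose $q$ with $n(nq)^j=\Lambda$, a large constant. In the complement
of $G_{1-q}$, the number of stars $K_{1,j}$ has mean
$(1+o(1))\Lambda/j!$. Its variance is $O_j(\Lambda)$, since disjoint
stars are independent and two intersecting stars span a tree on at
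least $j+1$ vertices. So $p_{\delta,k}>1-q$ with probability
$1-O_j(1/\Lambda)$. The graph $K_{a,a'}$ contains a four-cycle with the
other $j-3$ vertices attached as leaves. By Lemma~\ref{lem:caps}, for
each fixed $\eta>0$ and large $n$, its expected number of copies in
the complement of $G_{1-q}$ is at most
\[
 n^{j+1}q^{j-3}\int\omega(x,y)^2\,\mu(dy)
 \le\Lambda\bigl(\eta+(2\eps)^m\bigr).
\]
Let $n\to\infty$, then $\eta\to0$, and then $\Lambda\to\infty$.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) For $k\le(\log n)/10$, let $D_k\in[\log n,2\log n]$ solve
\[
 ne^{-D_k}D_k^{k-1}/(k-1)!=1/10,
\]
and put $z_k=D_k/n$. Since $e^{-2}D_k/k>1$, we have
$D_{k+1}\ge D_k+2$. At time $z_k$, for a sample of size $n-1$, we have
$\beta\le1/10+o(1)$ and $1/10-o(1)\le\lambda\le1/9+o(1)$. Let
$r_*=r(2(\log n)/n)$ and $h=\eta r_*/\log n$, where $\eta$ is a small
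constant. Call an ordered pair of vertices $(x,y)$ a
\emph{$k$-pair} if $\dist(x,y)\le h$ and the sample without $y$ has
these properties at time $z_k$:
\begin{enumerate}
\item $x$ has degree $k-1$ and is the only low vertex;
\item no point lies within distance $h$ of the boundary of $C_x$;
\item no two points of $B(x,3r_*)$ are within distance $2h$.
\end{enumerate}
Then $x$ and $y$ are twins of degree $k$ and $\delta(G_{z_k})=k$.
Their $k-1$ other neighbors disconnect the graph, so $k$ is
exceptional.

Condition on $x$ being low in the sample without $y$. By
\eqref{eq:deficit} and Theorem~\ref{thm:degree}, (1) fails with
probability at most $\beta+\lambda+o(1)<1/4$. Given $x$ and the labels
of its neighbors, the other points are independent with total intensity
at most $2n\mu$. So (2) fails with probability $O(\eta)$, and (3) with
probability $O(nF(2h)\log n)=O(\eta^\ell)$. For small fixed $\eta$, the
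number $Z_k$ of $k$-pairs therefore satisfies
\[
 \E Z_k\asymp nF(h)\asymp\zeta:=(\log n)^{1-\ell}.
\]

Let $(x,y)$ be a $k$-pair and $(x',y')$ a $k'$-pair, with $k\le k'$. By
(3), either they have the same two vertices or $\dist(x,x')>2r_*$. In
the first case, $x$ has $k-1$ neighbors other than $y$ at time $z_k$,
and gains exactly $k'-k$ by time $z_{k'}$. The expected gain is at
least $(2-o(1))(k'-k)$, so this has probability at most
$Ce^{-c(k'-k)}/n$. In the second case the caps of $x$ and $x'$ are
disjoint. Multinomial counts are negatively associated, so both degree
conditions hold with probability at most $C/n^2$. Thus
\[
 \E[Z_kZ_{k'}]\le C\zeta e^{-c(k'-k)}+C\zeta^2.
\]
The second-moment inequality gives $\Pp\{Z_k>0\}\ge c\zeta$. If
$\ell=2$, then $Z=\sum_kZ_k$ has $\E Z\ge c$ and $\E Z^2\le C$, so
$\Pp\{Z>0\}\ge c$.

(ii) Here constants may depend on $j$. Choose $q$ with
$n(nq)^j=\Lambda$, a small constant, and work in the complement of
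$G_{1-q}$. A given set of $j+1$ labels induces $K_{2,j-1}$ with
probability at least $F(r/2)^j\ge cq^j$: given its first point $x$,
place one point in $B(x,r/2)$ and the rest in $B(-x,r/2)$. Given these
positions, the set is a component with probability $1-O(nq)$, and the
other labels contain no connected set of $j+1$ vertices with
probability $1-O(\Lambda)$. For small $\Lambda$, both hold with
probability at least $1/2$. The resulting events are disjoint for
different sets of labels, so their union has probability at least
$c\Lambda$. On it, $\delta(G_{1-q})=n-j$ and
$\kappa(G_{1-q})\le n-j-1$.

(iii) By Theorems~\ref{thm:hit} and~\ref{thm:degree}, it suffices to
show that $\Pp_1\{Y\ge1\}$ is bounded below. By \eqref{eq:H} and
\eqref{eq:deficit}, with $\Pp_1$-probability at least $1/2$ the degree
of $x=X_1$ is $np\,(1+O(\sqrt{(\log n)/k}))$. Condition on such a
degree. Since $F(r/\log n)\asymp p/k$, with probability bounded below
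exactly one neighbor $y$ lies in $B(x,r/\log n)$, and it lies outside
$B(x,r/(2\log n))$. Then $\rho=\rho(x,y)$ satisfies
$n\rho\asymp k/\log n\to\infty$. The counts in $C_y\setminus C_x$ and
$C_x\setminus C_y$ are independent binomial variables with means
$n\rho+O(\sqrt{n\rho})$ and variances $(1+o(1))n\rho$. By the central
limit theorem, $\deg y\le\deg x<k$ with probability bounded below.
\end{proof}

\appendix
\section{Proofs of the cap estimates}\label{app}

For $0<a\le\pi/2$, the substitution $\sin t=v\sin a$ gives
\begin{equation}\label{eq:F}
 \frac{F(a)}{\sin^ma}
 =\frac{a_d}{m}\int_0^1\frac{mv^{m-1}\,dv}{\sqrt{1-v^2\sin^2a}}.
\end{equation}
This ratio increases with $a$ and equals $1/2$ at $\pi/2$. The
integral is at most $1/\cos a$, and by Jensen's inequality it is at
least $(\cos^2a+2/(m+2))^{-1/2}$. Consequently,
\begin{equation}\label{eq:mills}
 F(a)\asymp\frac{\sin^ma}{\sqrt{1+m\cos^2a}},\qquad
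 F'(a)\ge\frac{c\sqrt m}{a}F(a).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:caps}]
(a) The inequality $\sin(ut)\ge u\sin t$ gives $F(ua)\ge u^mF(a)$ for
all $a\le\pi$. Convexity of $F$ on $[0,\pi/2]$ gives
$F(ur)\le u\bar p$. By \eqref{eq:F},
$F(ur)/\bar p\le(\sin(ur)/\sin r)^m\le\min\{1,2u\}^m$.

(b) Condition a uniform point on the length of its projection onto a
plane through $0$, $x$ and $y$. The direction of the projection is
uniform. The caps $\bar C_x$ and $\bar C_y$ correspond to two arcs of
the same half-length $\alpha\le r$, with centers $ur$ apart. A fraction
$\min\{ur/(2\alpha),1\}$ of each lies outside the other. Averaging
gives the first claim, and Fubini's theorem gives the second.

(c) Put $a=ur$; we may assume $a<2r$. The intersection lies in the cap
around the midpoint of the two centers whose radius $r'$ satisfies
$\cos r'=\cos r/\cos(a/2)$. Then
\[
 \sin^2r'=\sin^2r-\cos^2r\tan^2(a/2)
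 \le\bigl(1-\tfrac14\eps^2\cos^2r\bigr)\sin^2r.
\]
By \eqref{eq:F}, $\omega(x,y)\le\bar p\exp(-\eps^2m\cos^2r/8)$. A
coordinate of a uniform point, multiplied by $\sqrt d$, converges in
law to a standard normal variable. Hence $m\cos^2r\to\infty$ when
$d\to\infty$ and $\bar p\to0$.

(d) Changing signs if necessary, let the caps be centered at $x$ and
$y$, and put $a=ur$. If $r'$ is the inner radius of $\Sigma$, then
\eqref{eq:mills} gives $r-r'\le Cvr/\sqrt m\le r/2$. A uniform point
$z\in\Sigma$ satisfies
\[
 y\cdot z=\cos a\cos\phi+\xi\sin a\sin\phi,
\]
where $\phi\in[r',r]$ and $\xi$ is a coordinate of an independent
uniform point of $\mathbb S^{m-1}$. Since $\E\xi^2=1/m$ and
$\E\xi^4\le3/m^2$, symmetry and the Paley--Zygmund inequality give
$\Pp\{\xi\le-1/(2\sqrt m)\}\ge3/32$. On this event, if $a>\pi/2$ then
almost surely $y\cdot z<0\le\cos r$. If $a\le\pi/2$, then
\[
 y\cdot z\le\cos r+(r-r')\sin r-\frac{\sin a\sin r}{4\sqrt m}<\cos r,
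\]
provided $u\ge Cv$ with $C$ large.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
For $a\le\pi/2$ and $z=\cos^2a$, \eqref{eq:mills} gives
\[
 \frac{F'(a)^2}{F(a)}\asymp
 m\bigl[(1-z)^{m-2}(1+(m-2)z)\bigr]^{1/2}.
\]
The right side is nondecreasing in $a$. Together with the symmetry and
unimodality of $F'$, this gives
$F'(\theta(w))\ge c\sqrt{w/p}\,F'(\theta(p))$ for $p\le w\le31/32$.
Also $p''-p'\le hF'(\theta(p))$. Let $F(a)=\mu(U)$. If
$F(a+h)\le31/32$, the claim follows from \eqref{eq:levy}. Otherwise
$\mu(U^h\setminus U)\ge1/32$, which also suffices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:collar}]
(a) Let $F(a)=\mu(Q^{\eps r})$. By \eqref{eq:levy},
$\mu(U_Q)\ge F(a+\theta-\eps r)$. Lemma~\ref{lem:caps} gives
$F(2\eps r)\le16\eps^2\bar p\le\eps\bar p/4$. It also shows that
$\mu(U_Q)$ and $F(\theta+\eps r)$ are both at least $p+\eps\bar p/2$,
since $U_Q$ and a ball of radius $\theta+\eps r$ each contain two caps
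$C_x,C_y$ with $\dist(x,y)\ge\eps r$.

If $a\le2\eps r$, the first alternative follows. If
$2\eps r\le a\le\pi-\theta-\eps r$, symmetry and unimodality of $F'$
give
\[
 \mu(\Gamma_Q)\ge F(a+\theta-\eps r)-F(a)
 \ge F(\theta+\eps r)-F(2\eps r)\ge p+\eps\bar p/4.
\]
If $a>\pi-\theta-\eps r$, then $1-\mu(U_Q)\le F(2\eps r)\le q/3$.

(b) Let $R'$ be a large integer and $\eta=1/(2R')$. If $d\ge d_\eta$
and $p\le p_\eta$, Bonferroni's inequality for $2R'$ of the caps gives
$\mu(U_Q)\ge R'p$. If $d<d_\eta$, the balls of radius $\eps r/2$ around
$Q$ have disjoint interiors, so $\mu(U_Q)\ge M(\eps/2)^mp\ge R'p$ for
large $M$. Take $p_*\le\min\{p_\eta,1/(32M)\}$. If
$\mu(Q^{\eps r})\le R'p/2$, then $\mu(\Gamma_Q)\ge R'p/2$. Otherwise,
Lemma~\ref{lem:growth} with $U=Q^{\eps r}$, $p'=F(\eps r)$ and $p''=p$
gives $\mu(\Gamma_Q)\ge c\sqrt{R'}\,p$.

(c) Take $\eta=1/3$ in Lemma~\ref{lem:caps}(c), with $p_\eta<1/2$.
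Suppose first that $q\le p_\eta$. If $d\ge d_\eta$, two points of $Q$
suffice. If $d<d_\eta$ and some $z$ lies outside $U_Q$, then
$Q\subseteq B(-z,r)$, so $|Q|\le F(2r)/F(\eps r/2)\le(4/\eps)^m$. For
larger $M$, the set $U_Q$ is the whole sphere.

It remains to treat $\bar p\ge p_1:=p_*\wedge p_\eta$. Then
$r\ge\sqrt{2p_1}$ by \eqref{eq:F}, and $\cos\theta\le(dp_1)^{-1/2}$ by
Chebyshev's inequality. For a standard Gaussian vector $g$ in
$\mathbb R^d$,
\[
 1-\mu(U_Q)\le
 \Pp\Bigl\{\max_{x\in Q}x\cdot g<\|g\|/\sqrt{dp_1}\Bigr\}.
\]
The variable $\|g\|/\sqrt{dp_1}$ has second moment $1/p_1$. The maximum
has variance at most one by the Gaussian Poincar\'e inequality, and
mean at least $c\eps r\sqrt{\log M}$ by Sudakov's
inequality~\cite{Ver}. For large $M$ the probability is at most
$p_1/3\le q/3$.
\end{proof}

\end{document}
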